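\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\title{Norms of two-weighted summation operators with arbitrary weights
on trees and on products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Sn}{\mathfrak{S}^{p,q}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\renewcommand{\thetrma}{\Alph{trma}}

\begin{document}
\maketitle

\section{Introduction}

We estimate the norm of a two-weighted summation operator from $l_p$ to
$l_q$, $1<p<q<\infty$, on a product of any number of trees, with no
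restrictions on the trees or the weights. For one tree we also find the best
constant in this estimate for a range of $(p,q)$, and its asymptotics as
$q\to p+0$.

On a half-line, the weighted Hardy inequality with $p\le q$ is characterized by
a single quantity of Muckenhoupt type. For $p<q$ the best constant in the upper
estimate comes from an inequality of Bliss \cite{bliss}; see Manakov
\cite{manakov} and Chen \cite{chen}, Liao \cite{liao} for sequences, and
Kanjilal \cite{kanjilal} for general measures.

On a tree, a criterion of boundedness was given by Evans, Harris and Pick
\cite{ehp}. It involves a supremum over subtrees. Vasil'eva
\cite[Theorem 1]{vas} deduced from it that for $p<q$ the norm has the order
$\sup_\xi u(\xi)\|w\|_{l_q(\A_\xi)}$ (the notation is explained below). She
assumed that the degrees of the vertices are bounded, that $u$ grows at most
geometrically, and that $\|w\|_{l_q(\A_\xi)}$ decays geometrically. For general
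weights on one tree, Arcozzi, Rochberg and Sawyer \cite{ars} proved that a
condition of Muckenhoupt type is necessary and sufficient when $p<q$. For $p=q$
it is not sufficient; see the survey \cite{aclm}.

Less is known in several variables. Sawyer \cite{sawyer} characterized the
boundedness of the rectangular integration operator on $\R_+^2$ for $p\le q$ by
three conditions, and Stepanov and Ushakova \cite{su} showed that one of them is
enough if $p<q$. The criteria known on $\R_+^n$, $n\ge 3$, require one of the
weights to be a product of functions of one variable (see \cite{pu} and
\cite[\S 4]{su}). On a product of $n$ trees, for $p=q=2$ and a product weight
$u$, a testing criterion was obtained in \cite{ampvz} for $n=2$ and in
\cite{mpvz} for $n=3$. Paparizos and Psaromiligkos \cite{pp} recently extended
it to all $n$ and to weights satisfying a ``corner'' condition. We know of no
earlier criterion for general weights and $p<q$, either on $\R_+^n$ with
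$n\ge3$ or on a product of two branching trees.

Our notation mostly follows \cite{vas}. A tree $\T$ is rooted, and its vertex
set $\V(\T)$ is finite or countable. We write $\eta\le\xi$ if $\eta$ lies on the
path from the root to $\xi$. The set of direct successors of $\xi$ is denoted by
$\V_1(\xi)$. For trees $\T_1,\dots,\T_n$, the product
$\A=\T_1\times\dots\times\T_n$ is the set
$\V(\A)=\V(\T_1)\times\dots\times\V(\T_n)$ with the coordinatewise order. Put
$$
\A_\xi=\{\eta\in\V(\A):\ \eta\ge\xi\},\qquad
\A^\xi=\{\eta\in\V(\A):\ \eta\le\xi\}.
$$
For weights $u,w:\V(\A)\to[0,\infty)$, let $\Sn_{\A,u,w}\in[0,\infty]$ be the
norm of the operator
$$
S_{u,w,\A}f(\xi)=w(\xi)\sum_{\eta\le\xi}u(\eta)f(\eta)
$$
from $l_p(\A)$ to $l_q(\A)$. With $p'=p/(p-1)$ and $0\cdot\infty=0$, set
$$
M_{\A,u,w}=\sup_{\xi\in\V(\A)}\|u\|_{l_{p'}(\A^\xi)}\|w\|_{l_q(\A_\xi)}.
$$
Let $C_n(p,q)$ be the least $C$ such that $\Sn_{\A,u,w}\le CM_{\A,u,w}$ for all
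products of $n$ trees and all weights. Throughout the paper $1<p<q<\infty$ and
$$
\delta=\frac1p-\frac1q,\qquad r=p',\qquad s=q',\qquad a=\frac rs .
$$
Thus $1<a<r$ and $r/q=r-a$.

The main results are as follows.

\begin{Trm}\label{t1}
Let $\A$ be a product of $n$ trees, and let $u,w:\V(\A)\to[0,\infty)$ be
arbitrary. Then
$$
M_{\A,u,w}\le\Sn_{\A,u,w}\le(1-2^{-\delta})^{-n}M_{\A,u,w}.
$$
Moreover, $C_1(p,q)^n\le C_n(p,q)\le(1-2^{-\delta})^{1-n}C_1(p,q)$.
\end{Trm}

For $n=1$ the order estimate is that of \cite{ars}. Theorem \ref{t1} gives the
formula of \cite{vas} for every $n$ under only the last of the three assumptions
made there (Corollary \ref{c1}). It also extends the criterion of \cite{su} for
$p<q$ to all dimensions (Theorem \ref{t4}).

To describe the best constant on one tree, set
\begin{gather}
k_{p,q}=\left(\frac{\Gamma\bigl(\frac1\delta\bigr)}
{\Gamma\bigl(\frac1{p\delta}\bigr)\Gamma\bigl(\frac1{q'\delta}\bigr)}\right)^{\delta},
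\notag\\
\Lambda=\Lambda_{p,q}=\sup_{0<x<1}\frac{1-x^r-(1-x)^r}{1-x^a-(1-x)^a}.\label{lam}
\end{gather}
Here $k_{p,q}$ is the best constant for the half-line. The fraction in
(\ref{lam}) tends to $s$ at both endpoints, so $s\le\Lambda<\infty$.

\begin{Trm}\label{t2}
We have
$$
\max\{k_{p,q},\,\Lambda^{1/p'}\}\le C_1(p,q)\le(\Lambda/q')^{1/p'}k_{p,q}.
$$
The equality $C_1(p,q)=k_{p,q}$ holds if and only if
\begin{equation}\label{range}
p'\ge2q'\quad\text{and}\quad 1-2^{1-p'}\le q'\bigl(1-2^{1-p'/q'}\bigr).
\end{equation}
\end{Trm}

\begin{Trm}\label{t3}
Let $\mathcal E(x)=-x\ln x-(1-x)\ln(1-x)$. For each $p\in(1,\infty)$
$$
\lim_{q\to p+0}(q-p)\,C_1(p,q)^{p'}=p(p-1)\max_{0<x<1}
\frac{1-x^{p'}-(1-x)^{p'}}{\mathcal E(x)}.
$$
\end{Trm}

So branching leaves the best constant unchanged exactly in the range
(\ref{range}). Outside this range we do not find the exact value of $C_1(p,q)$.
For $n\ge2$ our results place the growth of $C_n(p,q)$ as $q\to p+0$ between
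$(q-p)^{-n/p'}$ and $(q-p)^{-(n-1)-1/p'}$, and the exact order remains open.

The proof of Theorem \ref{t1} adapts the halving argument of Christ and Kiselev
\cite{ck} to trees. For totally ordered sets, their lemma was iterated over
several parameters by Bulj and Kova\v{c} \cite{bk}. For Theorems \ref{t2} and
\ref{t3} we use induction of Bellman type (cf.\ \cite{ahmv}) and comparison with
a non-increasing rearrangement, a device familiar from the study of dyadic
maximal operators (cf.\ \cite{nm}). We also need the inequality of Bliss
\cite{bliss}, which in our notation reads as follows.

\begin{trma}\label{tA}
For every non-negative $h\in L_s(0,\infty)$
$$
(r-a)\int_0^\infty t^{a-r-1}\Bigl(\int_0^th(\tau)\,d\tau\Bigr)^rdt\le
k_{p,q}^r\Bigl(\int_0^\infty h^s(t)\,dt\Bigr)^a.
$$
Equality holds for $h_0(t)=(1+t^{a-1})^{-a/(a-1)}$.
\end{trma}

\section{An analogue of the Christ -- Kiselev lemma for trees}

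Let $X$ be a finite set, let $\T$ be a finite tree, and let $\pi:X\to\V(\T)$ and
$K:X\times X\to\R$. For $f:X\to\R$ and $\zeta\in\V(\T)$ put
$$
Tf(x)=\sum_{y:\ \pi(y)\le\pi(x)}K(x,y)f(y),\qquad
T_\zeta f(x)=\sum_{y:\ \pi(y)\le\zeta\le\pi(x)}K(x,y)f(y).
$$
Operator norms in this section are taken from $l_p(X)$ to $l_q(X)$.

\begin{Lem}\label{l1}
We have $\|T\|\le(1-2^{-\delta})^{-1}\max_{\zeta\in\V(\T)}\|T_\zeta\|$.
\end{Lem}

\begin{proof}
Put $B=\max_\zeta\|T_\zeta\|$ and $c=(1-2^{-\delta})^{-1}$. For a connected
subgraph $\D\subset\T$, let $P_\D$ be multiplication by the indicator of
$\pi^{-1}(\V(\D))$. We prove that $\|P_\D TP_\D\|\le cB$ by induction on the
number of vertices of $\D$. If $\D=\{\zeta\}$, then
$P_\D TP_\D=P_\D T_\zeta P_\D$, and the claim is clear.

In the general case, let $f=P_\D f$ and $\|f\|_{l_p}=1$. Write $\D_\zeta$ for
the subtree of $\D$ formed by the vertices $\xi\ge\zeta$. The set of
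$\zeta\in\V(\D)$ with $\|P_{\D_\zeta}f\|_{l_p}^p>1/2$ contains the minimal
vertex of $\D$. Let $\zeta$ be a maximal element of this set, and let
$\D_1,\dots,\D_m$ be the components obtained by deleting $\zeta$ from $\D$. Each
of them is either $\D\setminus\D_\zeta$ or $\D_\eta$ with $\eta\in\V_1(\zeta)$.
Hence the numbers $t_j=\|P_{\D_j}f\|_{l_p}^p$ satisfy $t_j\le1/2$ and
$\sum_jt_j\le1$.

If $\eta\le\xi$ are vertices of $\D$, the path joining them lies in $\D$. So
exactly one of two cases occurs: either $\eta\le\zeta\le\xi$, or $\eta$ and
$\xi$ belong to the same $\D_j$. Therefore
$$
P_\D TP_\D=P_\D T_\zeta P_\D+\sum_{j=1}^mP_{\D_j}TP_{\D_j}.
$$
The functions $P_{\D_j}TP_{\D_j}f$ have disjoint supports. By the induction
hypothesis,
$$
\|P_\D TP_\D f\|_{l_q}\le B+cB\Bigl(\sum_{j=1}^mt_j^{q/p}\Bigr)^{1/q}
\le B+cB\,2^{-(q/p-1)/q}=B(1+c\,2^{-\delta})=cB.
$$
It remains to take $\D=\T$.
\end{proof}

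\section{Estimates for the norm on a product of trees}

In the definition of $C_n(p,q)$ it is enough to consider finite trees and
positive weights. Indeed, exhaust each $\T_i$ by finite subtrees containing the
root. Restriction to their product does not increase $M_{\A,u,w}$, and the norms
of the restricted operators tend to $\Sn_{\A,u,w}$ by monotone convergence. On a
finite product both quantities are continuous in $(u,w)$.

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Fix $\xi$, and put $U=\|u\|_{l_{p'}(\A^\xi)}$ and $f=u^{p'-1}\chi_{\A^\xi}$.
Then $\|f\|_{l_p}=U^{p'-1}$ and $S_{u,w,\A}f=U^{p'}w$ on $\A_\xi$. This gives
$M_{\A,u,w}\le\Sn_{\A,u,w}$.

Regard the product of zero trees as a point, so that $C_0(p,q)=1$. Both upper
estimates will follow once we show that
\begin{equation}\label{step}
C_n(p,q)\le(1-2^{-\delta})^{-1}C_{n-1}(p,q),\qquad n\ge1.
\end{equation}
Let the trees be finite. Put $\A'=\T_1\times\dots\times\T_{n-1}$ and write
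$\xi=(\xi',\xi_n)$. We apply Lemma \ref{l1} with $X=\V(\A)$, $\T=\T_n$,
$\pi(\xi)=\xi_n$, and the kernel $K(\xi,\eta)$ equal to $w(\xi)u(\eta)$ if
$\eta'\le\xi'$ and to $0$ otherwise. Then $T=S_{u,w,\A}$.

For $\zeta\in\V(\T_n)$ and $f\in l_p(\A)$ define functions on $\V(\A')$ by
\begin{gather*}
u_\zeta(\xi')=\Bigl(\sum_{\xi_n\le\zeta}u^{p'}(\xi',\xi_n)\Bigr)^{1/p'},\qquad
w_\zeta(\xi')=\Bigl(\sum_{\xi_n\ge\zeta}w^q(\xi',\xi_n)\Bigr)^{1/q},\\
\tilde f(\xi')=\Bigl(\sum_{\xi_n\in\V(\T_n)}|f(\xi',\xi_n)|^p\Bigr)^{1/p}.
\end{gather*}
We have $T_\zeta f(\xi)=0$ unless $\xi_n\ge\zeta$. For $\xi_n\ge\zeta$,
H\"older's inequality in the last variable gives
$|T_\zeta f(\xi)|\le w(\xi)\sum_{\eta'\le\xi'}u_\zeta(\eta')\tilde f(\eta')$.
Hence
$$
\|T_\zeta f\|_{l_q(\A)}\le\|S_{u_\zeta,w_\zeta,\A'}\tilde f\|_{l_q(\A')}
\le C_{n-1}(p,q)\,M_{\A',u_\zeta,w_\zeta}\|f\|_{l_p(\A)}.
$$
Also,
$$
M_{\A',u_\zeta,w_\zeta}=\sup_{\xi'}\|u\|_{l_{p'}(\A^{(\xi',\zeta)})}
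\|w\|_{l_q(\A_{(\xi',\zeta)})}\le M_{\A,u,w}.
$$
Now (\ref{step}) follows from Lemma \ref{l1}.

Finally, take a tree $\T$ with weights $u_0,w_0$, and let $u,w$ be their
$n$-fold tensor powers on $\A=\T\times\dots\times\T$. Then
$M_{\A,u,w}=M_{\T,u_0,w_0}^n$. Testing on tensor powers of functions gives
$\Sn_{\A,u,w}\ge(\Sn_{\T,u_0,w_0})^n$. Thus $C_n(p,q)\ge C_1(p,q)^n$.
\end{proof}

\begin{Cor}\label{c1}
Let $\A$ be a product of $n$ trees, $w\in l_q(\A)$, $l_0\in\N$ and
$\lambda\in(0,1)$. Suppose that
$\|w\|_{l_q(\A_\xi)}\le\lambda\|w\|_{l_q(\A_\eta)}$ whenever $\xi$ is obtained
from $\eta$ by moving one coordinate $l_0$ steps away from the root. Then for
every $u$ the quantity $Z=\sup_\xi u(\xi)\|w\|_{l_q(\A_\xi)}$ satisfies
$$
Z\le\Sn_{\A,u,w}\le C_n(p,q)\Bigl(\frac{l_0}{1-\lambda^{p'}}\Bigr)^{n/p'}Z.
$$
\end{Cor}

\begin{proof}
Clearly $Z\le M_{\A,u,w}$. Fix $\xi$. A point $\eta\le\xi$ is determined by the
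distances $j_i$ from $\eta_i$ to $\xi_i$, and
$u(\eta)\|w\|_{l_q(\A_\xi)}\le Z\prod_i\lambda^{\lfloor j_i/l_0\rfloor}$. Summing
the $p'$-th powers over $(j_1,\dots,j_n)\in\Z_+^n$, we get
$M_{\A,u,w}^{p'}\le Z^{p'}l_0^n(1-\lambda^{p'})^{-n}$.
\end{proof}

Theorem \ref{t1} carries over to integration operators. For $x\in\R_+^n$ write
$[0,x)=\prod_i[0,x_i)$ and $[x,\infty)=\prod_i[x_i,\infty)$.

\begin{Trm}\label{t4}
Let $n\in\N$, and let $u,w:\R_+^n\to[0,\infty)$ be measurable. Put
$$
If(x)=w(x)\int_{[0,x)}u(y)f(y)\,dy,\qquad
M=\sup_{x\in\R_+^n}\|u\|_{L_{p'}([0,x))}\|w\|_{L_q([x,\infty))}.
$$
Then $M\le\|I\|_{L_p(\R_+^n)\to L_q(\R_+^n)}\le C_n(p,q)M\le(1-2^{-\delta})^{-n}M$.
\end{Trm}

\begin{proof}
By monotone convergence we may assume that $u$ and $w$ are bounded and have
bounded supports. The lower estimate follows by testing on
$u^{p'-1}\chi_{[0,x)}$.

Let $f\ge0$, and extend $u$ and $f$ by zero to $\R^n$. For $\varepsilon>0$ and
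$j\in\Z^n$ put $Q_j=\varepsilon(j+[0,1)^n)$, and let $e=(1,\dots,1)$. On
$\Z_+^n$, which is a product of $n$ paths, set
$$
u_\varepsilon(j)=\|u\|_{L_{p'}(Q_{j-e})},\quad
f_\varepsilon(j)=\|f\|_{L_p(Q_{j-e})},\quad
w_\varepsilon(j)=\|w\|_{L_q(Q_j)}.
$$
Then $M_{\Z_+^n,u_\varepsilon,w_\varepsilon}\le M$ and
$\|f_\varepsilon\|_{l_p}=\|f\|_{L_p}$. For $x\in Q_j$ put
$x_\varepsilon=\varepsilon j$. By H\"older's inequality,
$\int_{[0,x_\varepsilon)}uf\,dy\le\sum_{0\le i\le j}u_\varepsilon(i)f_\varepsilon(i)$.
Hence
$$
\Bigl(\int_{\R_+^n}w^q(x)\Bigl(\int_{[0,x_\varepsilon)}uf\,dy\Bigr)^qdx\Bigr)^{1/q}
\le C_n(p,q)M\|f\|_{L_p}.
$$
Let $\varepsilon\to0$ and apply Fatou's lemma.
\end{proof}

\section{The best constant on a tree}

In this section $\A$ is a finite tree, $C=C_1(p,q)$ and $k=k_{p,q}$. Given
$\mu,g:\V(\A)\to[0,\infty)$ and $E\subset\V(\A)$, put
$$
m(E)=\sum_{\xi\in E}\mu(\xi),\quad G(E)=\sum_{\xi\in E}g(\xi)\mu(\xi),\quad
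Y(E)=\sum_{\xi\in E}g^s(\xi)\mu(\xi).
$$
We abbreviate $m_\xi=m(\A_\xi)$, $G_\xi=G(\A_\xi)$ and $Y=Y(\V(\A))$. The triple
$(\A,\mu,g)$ is called admissible if $Y>0$ and $m_\xi>0$ for all $\xi$. For such
a triple set
$$
W=\sum_{\xi\in\V(\A)}m_\xi^{a-r}\Bigl(G_\xi^r-\sum_{\eta\in\V_1(\xi)}G_\eta^r\Bigr).
$$

\begin{Lem}\label{l2}
We have $C^r=\sup W/Y^a$, where the supremum is over all admissible triples. It
does not change if $\mu$ and $g$ are required to be positive.
\end{Lem}

\begin{proof}
The second statement follows by continuity. Let $\mu=w^q$. The adjoint of
$S_{u,w,\A}$ acts from $l_s$ to $l_r$ and maps $gw^{q-1}$ to the function
$u(\xi)G_\xi$. Since $\|gw^{q-1}\|_{l_s}^s=Y$, we get
$$
(\Sn_{\A,u,w})^r=\sup_{g\ge0,\ Y>0}Y^{-a}\sum_\xi u^r(\xi)G_\xi^r.
$$
Put $d_\xi=\sum_{\eta\le\xi}u^r(\eta)$. Summation by parts gives
$$
\sum_\xi u^r(\xi)G_\xi^r=\sum_\xi d_\xi\Bigl(G_\xi^r-\sum_{\eta\in\V_1(\xi)}G_\eta^r\Bigr).
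$$
The expressions in parentheses are non-negative, and
$d_\xi\le M_{\A,u,w}^rm_\xi^{a-r}$. Hence $C^r\le\sup W/Y^a$.

Conversely, for an admissible triple the function $m_\xi^{a-r}$ is
non-decreasing in $\xi$. So there is $u\ge0$ with $d_\xi=m_\xi^{a-r}$ for all
$\xi$. For this $u$ and $w=\mu^{1/q}$ we have $M_{\A,u,w}=1$ and
$(\Sn_{\A,u,w})^r\ge W/Y^a$.
\end{proof}

For $t>1$ and $x,y\ge0$ put $\Theta_t(x,y)=(x+y)^t-x^t-y^t$. This function is
non-negative, non-decreasing in each variable and homogeneous of degree $t$. By
(\ref{lam}),
\begin{equation}\label{theta}
\Theta_r(x,y)\le\Lambda(x+y)^{r-a}\Theta_a(x,y).
\end{equation}

\begin{Lem}\label{l3}
Let $\mu,g>0$. Suppose that a real function $\Phi$ on the non-empty subsets of
$\V(\A)$ has the following properties:
\begin{enumerate}
\item $\Phi(E)\ge m(E)^{a-r}G(E)^r$ if $E$ consists of one vertex;
\item if $E$ is a disjoint union of non-empty sets $E_1$ and $E_2$, then
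$$
\Phi(E)-\Phi(E_1)-\Phi(E_2)\ge m(E)^{a-r}\,\Theta_r(G(E_1),G(E_2)).
$$
\end{enumerate}
Then $W\le\Phi(\V(\A))$.
\end{Lem}

\begin{proof}
Let $\V_1(\xi)=\{\eta_1,\dots,\eta_l\}$, $l\ge0$. Put $F_0=\{\xi\}$ and
$F_i=F_{i-1}\cup\A_{\eta_i}$, so that $F_l=\A_\xi$. Since
$m(F_i)^{a-r}\ge m_\xi^{a-r}$, we have $\Phi(F_0)\ge m_\xi^{a-r}G(F_0)^r$ and
$$
\Phi(F_i)-\Phi(F_{i-1})-\Phi(\A_{\eta_i})\ge
m_\xi^{a-r}\bigl(G(F_i)^r-G(F_{i-1})^r-G_{\eta_i}^r\bigr),\qquad 1\le i\le l.
$$
Adding these inequalities, we obtain
$$
\Phi(\A_\xi)-\sum_{\eta\in\V_1(\xi)}\Phi(\A_\eta)\ge
m_\xi^{a-r}\Bigl(G_\xi^r-\sum_{\eta\in\V_1(\xi)}G_\eta^r\Bigr).
$$
When we sum over $\xi$, the left-hand side telescopes to $\Phi(\V(\A))$.
\end{proof}

We apply Lemma \ref{l3} to two functions $\Phi$. In both proofs $\mu,g>0$ and
$\gamma(E)=G(E)/m(E)$. When $E=E_1\cup E_2$, we write $m_i$, $G_i$, $\gamma_i$,
etc.\ for the quantities attached to $E_i$.

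\begin{Lem}\label{l4}
We have $C^r\le\Lambda k^r/s$.
\end{Lem}

\begin{proof}
Let $h_E$ be the non-increasing rearrangement of $g|_E$ with respect to $\mu$,
extended by zero for $t\ge m(E)$. Put $H_E(t)=\int_0^th_E(\tau)\,d\tau$.
Equivalently, $H_E(t)$ is the maximum of $\sum_{\xi\in E}\varphi(\xi)g(\xi)\mu(\xi)$
over all $\varphi:E\to[0,1]$ with $\sum_{\xi\in E}\varphi(\xi)\mu(\xi)\le t$. Set
$$
J(E)=(r-a)\int_0^\infty t^{a-r-1}H_E^r(t)\,dt.
$$
By Theorem \ref{tA}, $J(E)\le k^rY(E)^a$. So, by Lemma \ref{l2}, it suffices to
check that $\Phi=\Lambda J/s$ satisfies the conditions of Lemma \ref{l3}.

For $\lambda>0$ put $\nu_E(\lambda)=\max\{t\ge0:\ H_E(t)\ge\lambda t\}$. Since
$H_E(t)/t$ is non-increasing, Fubini's theorem gives
\begin{equation}\label{layer}
J(E)=\frac{r-a}a\int_0^\infty\Bigl(\frac{H_E(t)}t\Bigr)^rd(t^a)
=s(r-a)\int_0^\infty\nu_E^a(\lambda)\lambda^{r-1}d\lambda.
\end{equation}
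We have $H_E(t)\le G(E)$, with equality for $t\ge m(E)$. Therefore
\begin{equation}\label{nu}
\nu_E(\lambda)\le G(E)/\lambda\ \text{ for all }\lambda,\qquad
\nu_E(\lambda)=G(E)/\lambda\ \text{ for }\lambda\le\gamma(E).
\end{equation}

If $E$ is one vertex, then $\nu_E(\lambda)=0$ for $\lambda>\gamma(E)$. Thus
$J(E)=s\,m(E)^{a-r}G(E)^r$, and condition 1 holds because $\Lambda\ge1$.

Let $E$ be a disjoint union of $E_1$ and $E_2$. Then
$H_E(t_1+t_2)\ge H_{E_1}(t_1)+H_{E_2}(t_2)$, and so
$\nu_E\ge\nu_{E_1}+\nu_{E_2}$. Hence the function
$\nu_E^a-\nu_{E_1}^a-\nu_{E_2}^a$ is non-negative. For $\lambda\le\gamma(E)$ it
is at least $\lambda^{-a}\Theta_a(G_1,G_2)$, by (\ref{nu}). From (\ref{layer})
and (\ref{theta}) we get
$$
J(E)-J(E_1)-J(E_2)\ge s\,\gamma(E)^{r-a}\Theta_a(G_1,G_2)
\ge\frac s\Lambda\,m(E)^{a-r}\Theta_r(G_1,G_2).
$$
This is condition 2.
\end{proof}

The next estimate is more precise when $q$ is close to $p$. Put
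$\psi(t)=t^s-1-s(t-1)$. This function is non-negative on $[0,\infty)$, and it is
positive and decreasing on $(0,1)$.

\begin{Lem}\label{l5}
For every $\theta\in(0,1)$ we have $C^r\le\theta^{a-r}\Lambda+r/\psi(\theta)$.
\end{Lem}

\begin{proof}
Put $A=\theta^{a-r}\Lambda$, $D=r/\psi(\theta)$ and $y(E)=m(E)\gamma(E)^s$. Then
$y(E)^a=m(E)^{a-r}G(E)^r$. By H\"older's inequality $y(E)\le Y(E)$, with
equality if $E$ is one vertex. Let
$$
\Phi(E)=(A+D)Y(E)^a-Dy(E)^a.
$$
Since $\Phi(\V(\A))\le(A+D)Y^a$, it again suffices to check the conditions of
Lemma \ref{l3}. Condition 1 holds because $A\ge1$.

Both sides of condition 2 are homogeneous of degree $a$ in $\mu$ and of degree
$r$ in $g$. So we may assume that $m(E)=G(E)=1$. Then $y(E)=1$ and
$$
y_1+y_2-1=m_1\psi(\gamma_1)+m_2\psi(\gamma_2)\ge0.
$$
Using $\Theta_a(Y_1,Y_2)\ge\Theta_a(y_1,y_2)$, we obtain
\begin{align}
\Phi(E)-\Phi(E_1)-\Phi(E_2)&\ge A\,\Theta_a(y_1,y_2)+D\bigl((y_1+y_2)^a-1\bigr)\notag\\
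&\ge A\,\Theta_a(y_1,y_2)+D\bigl(m_1\psi(\gamma_1)+m_2\psi(\gamma_2)\bigr).\label{two}
\end{align}
If $\gamma_i\le\theta$ for some $i$, then $m_i\ge G_i$, and the second term in
(\ref{two}) is at least
$$
rG_i\ge1-(1-G_i)^r\ge\Theta_r(G_1,G_2).
$$
Otherwise $y_i=G_i\gamma_i^{s-1}\ge\theta^{s-1}G_i$ for $i=1,2$. Since
$(s-1)a=r-a$, the first term is then at least $\Lambda\Theta_a(G_1,G_2)$. By
(\ref{theta}), this is at least $\Theta_r(G_1,G_2)$.
\end{proof}

We turn to lower estimates.

\begin{Lem}\label{l6}
We have $C^r\ge\Lambda$ and $C\ge k$. If $\Lambda>s$, then $C>k$.
\end{Lem}

\begin{proof}
Fix $x\in(0,1)$, $\tau>0$ and $c>0$. Let $\mathcal B_N$ be the full binary tree
of depth $N$, and let $g\equiv c$. Place a measure $\mu$ of total mass $\tau$ on
the maximal vertices so that, for each other vertex $\xi$, the mass $m_\xi$ is
divided between its two successors in the ratio $x:(1-x)$. Then $Y^a=\tau^ac^r$
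and $W=b_N\tau^ac^r$, where $b_0=1$ and
$$
b_N=1-x^r-(1-x)^r+\bigl(x^a+(1-x)^a\bigr)b_{N-1}.
$$
As $N\to\infty$, the numbers $b_N$ tend to the fraction in (\ref{lam}). So $b_N$
can be made arbitrarily close to $\Lambda$, and $C^r\ge\Lambda$ by Lemma
\ref{l2}.

Now let $h_0$ be the function from Theorem \ref{tA}. Put
$H(t)=\int_0^th_0(z)\,dz$ and $Y_0=\int_0^\infty h_0^s(z)\,dz$, and take
$c=H(\tau)/\tau$. Given $\tau=t_0<t_1<\dots<t_L$, extend $\mathcal B_N$ by a
path $\xi_L<\dots<\xi_1<\xi_0$, where $\xi_0$ is the root of $\mathcal B_N$. For
$1\le j\le L$ let $\mu(\xi_j)=t_j-t_{j-1}$, and let $g(\xi_j)$ be the mean value
of $h_0$ on $(t_{j-1},t_j)$. Then $m_{\xi_j}=t_j$ and $G_{\xi_j}=H(t_j)$, and
$Y\le Y_0$ by Jensen's inequality. Lemma \ref{l2} gives
$$
C^rY_0^a\ge b_N\tau^ac^r+\sum_{j=1}^Lt_j^{a-r}\bigl(H^r(t_j)-H^r(t_{j-1})\bigr).
$$
Refining the partition, letting $t_L\to\infty$, and letting $b_N$ approach
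$\Lambda$, we get
$$
C^rY_0^a\ge\Lambda\tau^ac^r+\int_\tau^\infty t^{a-r}\,dH^r(t).
$$
Integration by parts and Theorem \ref{tA} show that
$\int_0^\infty t^{a-r}dH^r(t)=k^rY_0^a$. Since $h_0\le1$, we also have
$\int_0^\tau t^{a-r}dH^r(t)\le s\tau^a$. Thus
$$
(C^r-k^r)Y_0^a\ge\tau^a\bigl(\Lambda(H(\tau)/\tau)^r-s\bigr).
$$
Here $H(\tau)/\tau\to1$ as $\tau\to0$. Passing to the limit gives $C\ge k$. If
$\Lambda>s$, the right-hand side is positive for small $\tau$.
\end{proof}

\begin{Lem}\label{l7}
The equality $\Lambda=s$ is equivalent to (\ref{range}).
\end{Lem}

\begin{proof}
Put
$$
F(x)=\frac{1-x^a-(1-x)^a}a-\frac{1-x^r-(1-x)^r}r.
$$
Then $\Lambda=s$ if and only if $F\ge0$ on $[0,1/2]$. Condition (\ref{range})
says that $a\ge2$ and $F(1/2)\ge0$. If $a<2$, then $F(x)=-x^a/a+o(x^a)$ as
$x\to0$. So (\ref{range}) is necessary.

Suppose that (\ref{range}) holds. Since $F(0)=0$, it suffices to find
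$x_1\in[0,1/2]$ such that $F'\ge0$ on $(0,x_1)$ and $F'\le0$ on $(x_1,1/2)$. Put
$\alpha=a-1\ge1$, $\beta=r-1$ and $d=\beta-\alpha>0$. Then
$$
F'(x)=\bigl((1-x)^\alpha-x^\alpha\bigr)-\bigl((1-x)^\beta-x^\beta\bigr).
$$
The substitution $x=e^{-z}/(2\cosh z)$ is a decreasing map of $(0,\infty)$ onto
$(0,1/2)$, and $(1-x)^t-x^t=2\sinh(tz)(2\cosh z)^{-t}$. Hence $F'(x)$ has the
sign of $-R(z)$, where
$$
R(z)=\ln\frac{\sinh\beta z}{(2\cosh z)^d\sinh\alpha z},\qquad
\lim_{z\to\infty}R(z)=0.
$$
We have $R'(z)=\beta\coth\beta z-\alpha\coth\alpha z-d\tanh z$. The addition
formulas give
\begin{align*}
Q(z)&:=2R'(z)\sinh(\alpha z)\sinh(\beta z)\cosh z\\
&=d\sinh((\alpha+\beta-1)z)-\alpha\sinh((d+1)z)-\beta\sinh((d-1)z).
\end{align*}
Thus $Q(z)=\sum c_jz^j/j!$, where the sum is over odd $j$ and
$$
c_j=d(\alpha+\beta-1)^j-\alpha(d+1)^j-\beta(d-1)^j,\qquad c_1=0.
$$

We claim that a positive coefficient is never followed by a negative one. If
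$d\ge1$, then $\alpha+\beta-1\ge d+1>d-1\ge0$. So $c_j(\alpha+\beta-1)^{-j}$ is
non-decreasing, and all $c_j$ are non-negative. If $d<1$, then for odd $j$
$$
\frac{c_j}{(d+1)^j}=d\Bigl(\frac{\alpha+\beta-1}{d+1}\Bigr)^j-\alpha
+\beta\Bigl(\frac{1-d}{1+d}\Bigr)^j.
$$
The right-hand side is a convex function of $j$ that vanishes at $j=1$. Once it
is positive, it stays positive. This proves the claim.

It follows that either $Q\le0$ on $(0,\infty)$, or $z^{-j_0}Q(z)$ is
non-decreasing, where $j_0$ is the index of the first positive coefficient. In
both cases there is $z_0\in[0,\infty]$ such that $R'\le0$ on $(0,z_0)$ and
$R'\ge0$ on $(z_0,\infty)$. Since $R$ tends to $0$ at infinity, there is
$z_1\in[0,\infty]$ such that $R\ge0$ on $(0,z_1)$ and $R\le0$ on $(z_1,\infty)$.
The corresponding point $x_1$ has the required property.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
The two-sided estimate is contained in Lemmas \ref{l4} and \ref{l6}. These
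lemmas also show that $C=k$ if $\Lambda=s$, and that $C>k$ if $\Lambda>s$. Lemma
\ref{l7} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Here $r$ is fixed, and $a-1=\frac{q-p}{(p-1)q}$ decreases to $0$ as $q\to p+0$.
Put
$$
L_a(x)=(a-1)\frac{1-x^r-(1-x)^r}{1-x^a-(1-x)^a},\qquad
L(x)=\frac{1-x^r-(1-x)^r}{\mathcal E(x)}.
$$
These functions extend continuously to $[0,1]$, with the values $(a-1)r/a$ and
$0$, respectively, at the endpoints. For $0<x<1$ the function
$a\mapsto1-x^a-(1-x)^a$ is concave, vanishes at $a=1$, and has derivative
$\mathcal E(x)$ there. Hence $L_a$ decreases to $L$ on $[0,1]$ as $a\to1+0$. By
Dini's theorem, $(a-1)\Lambda=\max L_a\to\max L$.

For fixed $\theta\in(0,1)$, the number $\psi(\theta)$ tends to
$\theta^r-1-r(\theta-1)>0$. So Lemmas \ref{l5} and \ref{l6} give
$$
\max L\le\liminf_{q\to p+0}(a-1)C^r\le\limsup_{q\to p+0}(a-1)C^r
\le\theta^{1-r}\max L.
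$$
Let $\theta\to1$ and use the identity $q-p=(a-1)(p-1)q$.
\end{proof}

We end with two special cases.

\medskip
{\bf Example 1.} Let $p\le3/2$, that is, $r\ge3$. Then the second condition in
(\ref{range}) follows from the first. Indeed, $\omega(t)=1-2^{1-t}$ is concave,
and $\omega(t)=t/4$ at $t=2$ and $t=3$. Hence $\omega(r)/r\le1/4$. The concave
function $\omega(t)-t\omega(r)/r$ is therefore non-negative at $t=2$ and $t=r$,
and so also at $t=a\in[2,r)$. Thus
$$
C_1(p,q)=k_{p,q}\quad\text{if and only if}\quad q\ge\frac p{2-p}.
$$
For instance, on every tree the norm from $l_{4/3}$ to $l_2$ is at most
$3^{1/4}M_{\A,u,w}$, and the factor $3^{1/4}$ cannot be reduced.

\medskip
{\bf Example 2.} If $p\ge2$, then $p'<2q'$, so $C_1(p,q)>k_{p,q}$ for all $q>p$.
Let $p=2$. The function
$$
\frac{\mathcal E(x)}{x(1-x)}=\sum_{j=1}^\infty\frac{x^{j-1}+(1-x)^{j-1}}j
$$
is convex and symmetric about $1/2$, so its minimum is $4\ln2$. By Theorem
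\ref{t3},
$$
C_1(2,q)\sim\frac1{\sqrt{(q-2)\ln2}},\qquad q\to2+0.
$$

\end{document}
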